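\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\CP}{\mathbf{CP}^1}
\newcommand{\RP}{\mathbf{RP}^1}
\newcommand{\RR}{\mathbf R}
\newcommand{\TT}{\mathbf T}
\newcommand{\PPP}{\mathcal P}
\newcommand{\SSS}{\mathcal S}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Signed counts of real meromorphic functions of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider real meromorphic functions of any genus with arbitrary ramification over finitely many real points and simple ramification elsewhere. This includes the problem of real double Hurwitz numbers. For functions on separating curves we define a sign in terms of the order of the local extrema. Once the real ramification types are fixed, the signed count does not depend on the position of the simple branch points, subject only to a parity condition without which there are no solutions. For odd ramification indices we construct a second count, of all real covers of an arbitrary real curve, which is also independent of how many simple branch points are real. We prove non-vanishing and growth statements for both counts. The proofs identify a real simple branch point with a square root of the Laplacian of the chessboard complex or of the matching complex.
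\end{abstract}

\section{Introduction}

A \emph{real meromorphic function} is a non-constant holomorphic map $\varphi : C \to \CP$ which intertwines an anti-holomorphic involution $\sigma$ of the compact connected Riemann surface $C$ with complex conjugation. We write $\RR C$ for the fixed locus of $\sigma$ and call its components \emph{ovals}. Following \cite{KLN}, the function is \emph{framed} if $\RR C$ separates $C$ and one closed half $C^+$ has been chosen. We then orient $\RR C$ as the boundary of $C^+$. In genus $0$, framed functions are real rational functions up to orientation-preserving real coordinate changes.

The \emph{type} of a framed function over $b \in \RP$ is the list of ramification indices of the points of $\varphi^{-1}(b) \cap C^+$, each marked by its kind. A point is \emph{interior} if it is not real. A real point of odd index is \emph{increasing} or \emph{decreasing}, and a real point of even index is a \emph{maximum} or a \emph{minimum}, with respect to the orientations of $\RR C$ and $\RP$. Listing interior entries twice, we recover the ramification profile, a partition of the degree $d$. A type is \emph{regular} if no two maxima and no two minima have the same index. Every partition is the profile of a regular type, since pairs of equal parts can be declared interior. For a type $T$ we set
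\[
 \delta^-(T) = \#\text{decreasing points} + \#\text{maxima}, \qquad
 \delta^+(T) = \#\text{decreasing points} + \#\text{minima}.
\]
These are the numbers of decreasing points in the fibres just before and just after $b$.

Fix regular types $\TT = (T_1,\dots,T_k)$, $k \ge 1$, whose profiles $\Lambda_1,\dots,\Lambda_k$ are partitions of $d$ with $l(\Lambda_j)$ parts. Fix $g \geq 0$ such that
\[
 m := 2g-2+2d-\sum_j \bigl(d - l(\Lambda_j)\bigr) > 0.
\]
A \emph{configuration} $\PPP$ consists of \emph{special points} $b_1,\dots,b_k \in \RP$, in this cyclic order, and $m$ further distinct real points. Let $m_j$ of these lie between $b_j$ and $b_{j+1}$, with indices taken modulo $k$. We denote by $\SSS(\PPP,\TT)$ the set of isomorphism classes of framed functions which have type $T_j$ over $b_j$, are simply branched over the $m$ further points and are unramified elsewhere. They have genus $g$. Each simple branch point changes the number of decreasing points in the fibre by one. So $\SSS(\PPP,\TT)$ is empty unless
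\begin{equation}\label{eq:adm}
 m_j \equiv \delta^+(T_j) + \delta^-(T_{j+1}) \mod 2 \qquad \text{for all } j.
\end{equation}
If \eqref{eq:adm} holds, we call $\PPP$ \emph{admissible}. The number of solutions still varies among admissible configurations. With the sign $\varepsilon(\varphi)$ of Definition~\ref{def:sign}, this dependence disappears.

\begin{theorem}[Invariance theorem]\label{thm:inv}
The number
\[
 S(\TT,g) := \sum_{\varphi \in \SSS(\PPP,\TT)} \frac{\varepsilon(\varphi)}{|\Aut \varphi|}
\]
is the same for all admissible configurations $\PPP$. If $\delta^\pm(T_j)=0$ for all $j$, it is moreover invariant under all permutations of $T_1,\dots,T_k$.
\end{theorem}

There is no restriction on the genus, the number of poles or the ramification profiles. For $k=2$ we obtain an invariant signed count for real double Hurwitz numbers. Condition \eqref{eq:adm} cannot be removed by a better choice of signs or by summing over types, see Example~\ref{ex:full}.

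The number of increasing minus the number of decreasing points in a fibre is the degree of $\varphi : \RR C \to \RP$. We may therefore assume that it takes the same value $n$ for all $T_j$. We call $\TT$ \emph{narrow} if $1 \le n < d$, $\delta^-(T_1) = 0$ and $\delta^\pm(T_j) \le 1$ for all $j$.

\begin{theorem}[(Non-)Vanishing theorem]\label{thm:nonvan}
If $|\delta^+(T_j) - \delta^-(T_{j+1})| \ge 2$ for some $j$, then $S(\TT,g)=0$. If $\TT$ is narrow, then $S(\TT,g) \ge 0$, and there is a constant $c>0$ such that
\[
 S(\TT,g) \underset{g \to \infty}{\sim} c \left( \frac{(d-n)(n+1)}{2} \right)^{g}.
\]
\end{theorem}

Next we fix the genus and let the degree grow. Consider the following conditions on a partition.
\begin{itemize}
 \item[(E)] At most one even part has odd multiplicity.
 \item[(O)] At most one odd part has odd multiplicity.
\end{itemize}

\begin{theorem}[Growth in the degree]\label{thm:growth}
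Fix $g \geq 0$ and partitions $\lambda_1,\dots,\lambda_k$ without parts equal to $1$ which satisfy \textup{(E)}. Let $\Lambda_j = (\lambda_j,1,\dots,1)$ be the corresponding partitions of $d$. There is $c>0$ such that, for all large $d$, every configuration is admissible for some narrow $\TT$ with profiles $\Lambda_1,\dots,\Lambda_k$ and
\[
 S(\TT,g) \ge (cd)^d .
\]
\end{theorem}

Thus the signed counts guarantee superexponentially many real solutions for every position of the branch points. For comparison, the signed counts of polynomials \cite{IZ} and of simple rational functions \cite{ER} vanish unless all $\lambda_j$ satisfy both (E) and (O).

For odd ramification indices we can drop the framing, change the target and let the simple branch points leave the real locus. Let $Y$ be a real curve with $\RR Y \ne \emptyset$. Fix a finite conjugation-invariant set of special points, with at least one on each oval. Over each conjugate pair of special points, prescribe any partition of $d$. Over each real special point $b$, prescribe an \emph{odd type}: a partition of $d$ into odd parts, possibly $(1,\dots,1)$, together with the information which parts belong to real points. The other parts must come in equal pairs. Let $r(b)$ be the number of real parts, and assume $r(b)>0$ for some $b$.

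The simple branch points may now form any conjugation-invariant set of the cardinality $m$ dictated by the genus $g$ of the source. Each real one changes the number of real preimages by two. Accordingly, we call the set \emph{admissible} if the number of its points on every arc of $\RR Y$ between consecutive special points $b,b'$ is congruent to $(r(b)-r(b'))/2$ modulo $2$. The sign $\varepsilon'$ below is given in Definition~\ref{def:sign2}.

\begin{theorem}[Invariance theorem with non-real branch points]\label{thm:inv2}
The sum $S'(g)$ of $\varepsilon'(\varphi)/|\Aut\varphi|$ over all connected real covers $\varphi : C \to Y$ with these ramification data is the same for all admissible sets of simple branch points. In particular, it does not depend on how many of them are real.
\end{theorem}

\begin{theorem}[Non-vanishing and logarithmic growth]\label{thm:growth2}
Let $Y = \CP$ and let all special points be real.
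\begin{enumerate}
 \item Suppose that $r(b)=r$ for all special points, where $1 \le r < d$. Then $|S'(g)| \sim c\,(d(r+1)/2)^g$ as $g \to \infty$, for some $c>0$.
 \item Fix partitions $\lambda_1,\dots,\lambda_k$ into odd parts greater than $1$. For all large $d$ there are odd types with profiles $(\lambda_j,1,\dots,1)$ and a common value of $r$ such that
 \[
  \ln |S'(0)| \underset{d\to\infty}{\sim} d \ln d.
 \]
 This lower bound is logarithmically sharp: if no simple branch point is real, the actual number of real covers with these types has the same logarithmic growth.
\end{enumerate}
\end{theorem}

We now give the sign used in the first three theorems. As in \cite{IZ,ER}, we write $\dis(\Sigma)$ for the number of \emph{disorders} of an integer sequence $\Sigma=(a_1,a_2,\dots)$, that is, of pairs $i<j$ with $a_i>a_j$.

\begin{definition}\label{def:sign}
Let $\varphi \in \SSS(\PPP,\TT)$. Number the local extrema of $\varphi$ on $\RR C$ in the order of their critical values, going around $\RP$ from $b_1$. Within one fibre, put maxima before minima and order each group by increasing index. For every maximal arc of $\RR C$ on which $\varphi$ decreases, write down the number of its minimum and then the number of its maximum. Concatenate these pairs to a sequence $\Sigma$. Let $o$ be the number of ovals on which $\varphi$ decreases everywhere. The \emph{sign} of $\varphi$ is
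\[
 \varepsilon(\varphi) := (-1)^{\dis(\Sigma) + o}.
\]
\end{definition}

Exchanging two pairs is an even permutation of $\Sigma$, so the order of concatenation is irrelevant.

\begin{remark}
In \cite{IZ,ER} a disorder compares ramification indices within one fibre, whereas here it compares critical values. The resulting invariants are different, and ours have two limitations. First, apart from the case stated in Theorem~\ref{thm:inv}, we do not prove invariance under changes of the cyclic order of the special points. This is no restriction for $k\le 2$. Second, Theorem~\ref{thm:growth} gives the logarithmic rate $d \ln d$, while complex double Hurwitz numbers have rate $2d\ln d$ \cite{Rau}. So we do not obtain logarithmic equivalence with the complex count.
\end{remark}

The paper is organized as follows. Section~\ref{sec:dessins} encodes framed functions by sequences of matchings. Section~\ref{sec:bip} attaches an operator to each branch point and shows that the square of the operator of a simple branch point is central. Theorem~\ref{thm:inv} follows in Section~\ref{sec:inv}, and Theorems~\ref{thm:nonvan} and~\ref{thm:growth} in Section~\ref{sec:nonvan}. Section~\ref{sec:nonreal} treats non-real branch points.

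Itenberg and Zvonkine \cite{IZ} introduced signed counts for real polynomials and raised the problem of extending them to general ramified covers. El Hilany and Rau \cite{ER} did so for rational functions with one additional simple pole. For real double Hurwitz numbers \cite{GMR,MR}, lower bounds have instead been obtained by tropical methods, without an explicit signed count \cite{Rau,Ding,DLLY}. In particular, Rau proves logarithmic equivalence under condition (O). Guidoni \cite{Gui} studies signed counts in all genera in the absence of real branch points, and Georgieva and Zinger \cite{GZ} prove orientability results for spaces of real Hurwitz covers.

The description of real covers by involutions is well known, see \cite{AN,Cad,GMR}. Lemmas~\ref{lem:lap} and~\ref{lem:lap2} are, up to sign conventions, the formulas of Friedman and Hanlon \cite{FH} and of Dong and Wachs \cite{DW} for the Laplacians of the chessboard and matching complexes. We include their short proofs in the form we need. What we add is their interpretation as statements about real branch points.

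\section{Dessins d'enfant and matchings}\label{sec:dessins}

We fix disjoint sets $L$ and $R$ of sizes $p = (d+n)/2$ and $q=(d-n)/2$, and set $G = \Sym(L)\times\Sym(R)$. Until Section~\ref{sec:nonreal}, a \emph{matching} is a set $M$ of pairwise disjoint edges $xy$ with $x\in L$ and $y \in R$. A vertex not covered by $M$ is \emph{free}. We write $F(M)$ for the set of free vertices in $R$, and $\delta(M) = |F(M)|$.

\begin{definition}\label{def:pair}
Let $M,M'$ be matchings. The multigraph $M \sqcup M'$ on $L \sqcup R$ is a disjoint union of cycles and paths. Here a common edge counts as a cycle, and an isolated vertex as a path. The \emph{type} of $(M,M')$ has one entry for each component.
\begin{enumerate}
 \item A cycle with $2a$ vertices is an interior point of index $a$.
 \item A path with an odd number $a$ of vertices has index $a$. It is increasing if its ends lie in $L$, and decreasing if they lie in $R$.
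 \item A path with an even number $a$ of vertices has index $a$. It is a maximum if its ends are free in $M$, and a minimum if they are free in $M'$.
\end{enumerate}
\end{definition}

Let $t_1=b_1,t_2,\dots,t_N$ be all points of $\PPP$ in cyclic order, and let $I_i$ be the arc from $t_i$ to $t_{i+1}$. A \emph{matching sequence} is a sequence $M_0,M_1,\dots,M_N=M_0$ such that $(M_{i-1},M_i)$ has type $T_j$ if $t_i=b_j$, and such that $M_i$ arises from $M_{i-1}$ by adding or removing one edge if $t_i$ is not special. It is \emph{connected} if $\bigcup_i M_i$ is a connected graph on $L \sqcup R$.

\begin{proposition}\label{prop:corr}
The set $\SSS(\PPP,\TT)$ is in bijection with the set of $G$-orbits of connected matching sequences, and automorphism groups correspond to stabilizers. The decreasing points over an inner point of $I_i$ correspond to the elements of $F(M_i)$.
\end{proposition}

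\begin{proof}
All branch points are real, so the dessin $\varphi^{-1}(\RP)$ cuts $C$ into $2d$ discs, each mapped isomorphically to a half-plane. Exactly $d$ of them lie in $C^+$. Each of these has one side over $I_i$. This side either lies in $\RR C$ or is shared with a disc over the opposite half-plane, which defines a matching $M_i$ of the $d$ discs. As $\RR C$ carries the boundary orientation, $\varphi$ increases on real sides of discs over the upper half-plane and decreases on real sides of the others. Hence there are $p$ discs of the first kind and $q$ of the second. We label them by $L$ and $R$, which is unique up to $G$.

Around a point of index $a$ over $t_i$, the half $C^+$ consists of $2a$ sectors in cyclic order if the point is interior, and of $a$ sectors in a row if it is real. Consecutive sectors are glued alternately over $I_{i-1}$ and $I_i$. So the type of $\varphi$ over $t_i$ is the type of $(M_{i-1},M_i)$. The profile is $(2,1,\dots,1)$ exactly if the two matchings differ by one edge.

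Conversely, a matching sequence tells us how to glue $p$ upper and $q$ lower half-planes to an oriented surface $C^+$. It is connected if the sequence is, and it has non-empty boundary because $m>0$. Its double is a conjugation-equivariant branched cover of $\CP$, which becomes a framed function by the Riemann existence theorem. The two constructions are mutually inverse, and isomorphisms of functions are exactly the relabellings of discs which respect all gluings.
\end{proof}

\section{Bipartite graphs and their Laplacian}\label{sec:bip}

For a finite set $F$, let $\det F$ be the top exterior power of $\RR^F$, with $\det\emptyset = \RR$. Inserting an element $y$ into $F$ induces the map $\omega \mapsto y\wedge\omega$, and deleting $y$ induces the contraction $\iota_y$. Bijections also induce maps between these lines.

\subsection{Signs of strands}

Consider a sequence of finite sets which starts and ends with the same set $F_0$, and in which each step is an insertion, a deletion or a bijection. Following the elements cyclically through the sequence, we obtain \emph{open strands}, which run from an insertion to a deletion, and some number $o$ of \emph{closed strands}. Number the insertions and deletions in their order of appearance. Let $\Sigma$ be the concatenation of the pairs (insertion, deletion) of all open strands.

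\begin{lemma}\label{lem:strands}
The composition of the induced maps is multiplication by $(-1)^{|F_0|+o+\dis(\Sigma)}$ on $\det F_0$.
\end{lemma}

\begin{proof}
Suppose first that $F_0=\emptyset$, so $o=0$. Name each element after its strand. Then the bijections become identities, and the composition applies one operator $y\wedge$ and, later, one operator $\iota_y$ for each strand $y$. Operators of different strands anticommute. Rearranging all operators so that they are applied in the order $\Sigma$ therefore gives the factor $(-1)^{\dis(\Sigma)}$. Since $\iota_y(y\wedge 1)=1$, the claim follows.

Now let $F_0 = \{y_1,\dots,y_\delta\}$. Add insertions of $y_1,\dots,y_\delta$ at the beginning and deletions of $y_\delta,\dots,y_1$ at the end. This does not change the scalar in question, and the first case applies. To recover the original strands we remove, for $i=1,\dots,\delta$ in turn, the extra insertion $\alpha$ and the extra deletion $\beta$ of $y_i$ and join the loose ends.

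At each stage $\alpha$ is the smallest and $\beta$ the largest remaining number. We may order the pairs such that $\alpha$ and $\beta$ are neighbours. Then every other entry forms a disorder with exactly one of them, and the number of other entries is even. If $(\alpha,\beta)$ is a pair, removing it creates a closed strand and preserves the parity of $\dis$. Otherwise a stretch $(u,\beta,\alpha,v)$ is replaced by $(u,v)$ and the parity changes. The second case occurs $\delta-o$ times.
\end{proof}

\subsection{Operators for the branch points}

To keep track of connectedness, we work relative to a set partition $\pi$ of $L\sqcup R$. An edge is \emph{allowed} if it lies within a block of $\pi$. Let $G_\pi \subset G$ be the subgroup preserving each block, and set
\[
 V_\pi = \bigoplus_M M\otimes\det F(M),
\]
where $M$ runs through the matchings of allowed edges. This is a Euclidean representation of $G_\pi$, graded by $\delta(M)$. We write $V_\pi^\delta$ for the graded pieces.

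For an allowed edge $e=xy$ define
\[
 c_e(M\otimes\omega) = (M\setminus e)\otimes y\wedge\omega \ \text{ if } e\in M, \qquad
 c_e^*(M\otimes\omega) = (M\cup e)\otimes\iota_y\omega \ \text{ if $x,y$ are free},
\]
and zero otherwise. These operators are adjoint. With $\partial = \sum_e c_e$, the operator of a simple branch point is
\[
 Q = \partial+\partial^*.
\]

Now let $(M,M')$ have regular type $T$. The set $F(M)$ contains one end of each maximum and one end of each decreasing path, and nothing else. We pass from $F(M)$ to $F(M')$ in three stages. First we delete the ends of the maxima in order of increasing index. Then we replace each remaining vertex by the other end of its path. Finally we insert the ends in $R$ of the minima, in order of increasing index. Let $\theta_{M,M'} : \det F(M)\to\det F(M')$ be the induced map, and set
\[
 X_T(M\otimes\omega) = \sum_{M' :\, (M,M')\text{ of type }T} M'\otimes\theta_{M,M'}(\omega),
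\]
where $M'$ again consists of allowed edges. As $T$ is regular, no choices were made. Hence $X_T$ commutes with $G_\pi$.

For a set $A$ of vertices, let $K(A)$ be the sum of all transpositions of $A$. For a block $B$ of $\pi$ let $n_B = |B\cap L|-|B\cap R|$.

\begin{lemma}[cf.\ \cite{FH}]\label{lem:lap}
On $V_\pi$ we have
\[
 Q^2 = \partial\partial^*+\partial^*\partial = \sum_{B\in\pi}\Bigl(K(B\cap L)-K(B\cap R)+\frac{|B|-n_B^2}{2}\Bigr).
\]
In particular, $Q^2$ preserves the grading and commutes with every $X_T$.
\end{lemma}

\begin{proof}
The $c_e$ anticommute, so $\partial^2=(\partial^*)^2=0$ and $Q^2=\sum_{e,f}(c_ec_f^*+c_f^*c_e)$. Disjoint edges $e,f$ contribute zero. We can therefore treat each block $B$ separately. Fix $M\otimes\omega$ and suppose that $B$ contains $\kappa$ edges of $M$, $u$ free vertices in $L$ and $v$ free vertices in $R$.

A term with $e=f$ acts as the identity if $e\in M$ or if both ends of $e$ are free, and as zero otherwise. In total this gives $\kappa+uv$.

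If $e\neq f$ share a vertex, then $c_ec_f^*=0$. The term $c_f^*c_e$ is non-zero only if $e=xy\in M$ and the other end of $f$ is free. For $f=x'y$ it then acts as the transposition $(xx')$. For $f=xy'$ it acts as $-(yy')$, because $\iota_{y'}(y\wedge\omega)=-y\wedge\iota_{y'}\omega$. These are precisely the terms of $K(B\cap L)-K(B\cap R)$ which exchange a matched and a free vertex.

It remains to evaluate the other terms of $K(B\cap L)-K(B\cap R)$. For two edges $xy,x'y'\in M$, the transpositions $(xx')$ and $(yy')$ give the same vector, so they cancel. A transposition of two free vertices acts by $+1$ in $L$ and by $-1$ in $R$, so these terms give $\binom u2+\binom v2$. The formula now follows from
\[
 \kappa+uv-\binom u2-\binom v2=\frac{(2\kappa+u+v)-(u-v)^2}{2}=\frac{|B|-n_B^2}{2}.
\]
The last statement holds because $Q^2$ is given by an element of the group algebra of $G_\pi$.
\end{proof}

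\section{Invariance theorem}\label{sec:inv}

Let $\mu(\pi)=(-1)^{t-1}(t-1)!$ for a set partition $\pi$ with $t$ blocks.

\begin{proposition}\label{prop:trace}
For every configuration $\PPP$ we have
\[
 \sum_{\varphi\in\SSS(\PPP,\TT)}\frac{\varepsilon(\varphi)}{|\Aut\varphi|}
 =\frac{(-1)^{\delta^-(T_1)}}{p!\,q!}\sum_\pi\mu(\pi)\,Z_\pi,
 \qquad
 Z_\pi:=\Tr_{V_\pi}\bigl(Q^{m_k}X_{T_k}\cdots Q^{m_1}X_{T_1}\bigr).
\]
\end{proposition}

\begin{proof}
Expanding the trace writes $Z_\pi$ as a sum over all matching sequences whose edges are allowed for $\pi$. Each sequence contributes the sign which Lemma~\ref{lem:strands} attaches to the sets $F(M_i)$, and this sign does not depend on $\pi$. A sequence occurs in $Z_\pi$ exactly if its partition into connected components refines $\pi$. By M\"obius inversion on the partition lattice, $\sum_\pi\mu(\pi)Z_\pi$ is the sum over connected sequences.

Under Proposition~\ref{prop:corr}, insertions are minima and deletions are maxima, and they occur in the order used in Definition~\ref{def:sign}. Open strands are the maximal decreasing arcs, and closed strands are the decreasing ovals. So the sequence of $\varphi$ contributes $(-1)^{\delta^-(T_1)}\varepsilon(\varphi)$. Its orbit has $p!\,q!/|\Aut\varphi|$ elements.
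\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $e_j\in\{0,1\}$ be the parity of $m_j$ prescribed by \eqref{eq:adm}, and set $s=(m-\sum_j e_j)/2$. By Lemma~\ref{lem:lap}, every admissible configuration gives
\begin{equation}\label{eq:normal}
 Z_\pi=\Tr_{V_\pi}\bigl(Q^{2s}\,Q^{e_k}X_{T_k}\cdots Q^{e_1}X_{T_1}\bigr).
\end{equation}
The right hand side depends only on $\pi$, $\TT$ and $g$. The first claim follows from Proposition~\ref{prop:trace}.

If all $\delta^\pm(T_j)$ vanish, then all $e_j$ vanish and the trace is taken over the permutation representation $V_\pi^0$. For $\delta(M)=\delta(M')=0$, each component of $M\sqcup M'$ is a cycle or a path with both ends in $L$. Reflecting each cycle in a vertex and reversing each path, we obtain an element of $G_\pi$ which exchanges $M$ and $M'$. Thus all $G_\pi$-equivariant endomorphisms of $V_\pi^0$ are symmetric matrices. An algebra of symmetric matrices is commutative, so the $X_{T_j}$ commute.
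\end{proof}

\begin{remark}\label{rem:formula}
The last argument is Gelfand's trick for the injection scheme, see \cite{DIL}. It also yields a character formula. Let $\pi$ have one block. By Pieri's rule, $V^0_\pi$ is the multiplicity-free sum of the irreducible representations $S^\alpha\otimes S^\beta$, where $\alpha\vdash p$, $\beta\vdash q$ and $\alpha/\beta$ is a horizontal strip. The sum of all transpositions acts on $S^\alpha$ by the sum $c(\alpha)$ of the contents of the boxes of $\alpha$. So if all $\delta^\pm(T_j)$ vanish, then
\[
 Z_\pi=\sum_{\alpha,\beta}\dim S^\alpha\,\dim S^\beta\,\Bigl(c(\alpha)-c(\beta)+\frac{d-n^2}{2}\Bigr)^{m/2}\prod_j\xi_j(\alpha,\beta),
\]
where $\xi_j(\alpha,\beta)$ is the eigenvalue of $X_{T_j}$.
\end{remark}

\begin{example}\label{ex:full}
Let $k=2$, $d=2q+1\ge3$ and $g\geq 1$, and let both types consist of one increasing point of index $d$. Then $m=2g$ and all matching sequences are connected. The operator $X_{T_j}$ is the sum of all $(q+1)$-cycles of $L$. It vanishes on $S^\alpha$ unless $\alpha=(a+1,1^{q-a})$, where it acts by $\pm q!/\binom qa$. Removing a box from the row or the column of this hook, we find
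\[
 S(\TT,g)=\frac1{q(q+1)}\sum_{a=0}^q\bigl(a(q+a)^g+(q-a)a^g\bigr)>0
\]
for all even $m_1$. For odd $m_1$ there is no real function with these profiles at all, framed or not. Indeed, the fibres near $b_1$ and $b_2$ have exactly one real point, and each simple branch point changes this number by two. So any signed count which is independent of all positions is zero here.
\end{example}

\section{(Non-)Vanishing statements}\label{sec:nonvan}

The \emph{standard configuration} is the one with $m_j=e_j$ for $j<k$ and $m_k=e_k+2s$. A \emph{move} of a matching with $\delta=0$ consists of two steps. We remove an edge $xy$ and then add an edge $x'y$, where $x'$ was free or $x'=x$. We say that $y$ moves from $x$ to $x'$.

\begin{lemma}\label{lem:pos}
If $\TT$ is narrow, then $p!\,q!\,S(\TT,g)$ is the number of connected matching sequences for the standard configuration with $\delta(M_i)\le1$ for all $i$.
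\end{lemma}

\begin{proof}
Since $\delta^-(T_1)=0$ and $Q^2$ preserves the grading, \eqref{eq:normal} becomes
\begin{equation}\label{eq:narrow}
 Z_\pi=\Tr_{V_\pi^0}\bigl((\partial^*\partial)^sW\bigr).
\end{equation}
Here $W$ is obtained from $Q^{e_k}X_{T_k}\cdots Q^{e_1}X_{T_1}$ by replacing each $Q$ by $\partial:V_\pi^0\to V_\pi^1$ or by $\partial^*:V_\pi^1\to V_\pi^0$, as the adjacent types require. In the bases $M\otimes1$ of $V^0_\pi$ and $M\otimes y$ of $V^1_\pi$, all factors have entries $0$ and $1$. So \eqref{eq:narrow} counts the matching sequences of allowed edges with $\delta\le1$. M\"obius inversion selects the connected ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvan}]
The operator $X_T$ maps $V_\pi^{\delta^-(T)}$ to $V_\pi^{\delta^+(T)}$ and kills the other graded pieces. By Lemma~\ref{lem:lap}, a power of $Q$ changes the degree by at most one. This proves the vanishing statement.

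Let $\TT$ be narrow, so $n,q\ge1$. Lemma~\ref{lem:pos} gives $S(\TT,g)\geq 0$. For the asymptotics we use \eqref{eq:narrow}, in which $s-g$ is constant. On $V^0_\pi$, the operator $\partial^*\partial$ is the matrix of moves. It is positive semi-definite, and all its row sums equal $\sum_Bq_B(n_B+1)$, where $q_B=|B\cap R|$.

Suppose that $\pi$ has one block. Then the row sum is $q(n+1)$. Since $L$ has a free vertex, any two matchings with $\delta=0$ are related by moves. By the Perron--Frobenius theorem, $q(n+1)$ is the largest eigenvalue, it is simple, and its eigenvector is the sum of all basis vectors. The group $G$ is transitive on matchings of given size, so each factor of $W$ has constant positive row sums. Hence the same vector is an eigenvector of $W$ with some eigenvalue $w>0$, and $Z_\pi\sim w\,(q(n+1))^s$.

Suppose that $\pi$ has several blocks and $V_\pi^0\neq0$. Then all $n_B \geq 0$, and
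\[
 q(n+1)-\sum_Bq_B(n_B+1)=\sum_{B\ne B'}q_Bn_{B'}.
\]
If this were zero, a block with $q_B>0$ would have $n_B=n>0$, hence also $q_B=q$, and would contain all vertices. So these $Z_\pi$ are exponentially smaller.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $e_j\in\{0,1\}$ be the parity of $m_j$ in the given configuration. There are finitely many possibilities, so we may fix the $e_j$. We construct many of the sequences counted in Lemma~\ref{lem:pos}. Such a sequence consists of a \emph{head}, formed by the $k$ special steps and $\sum_j e_j$ simple steps, followed by moves. The \emph{ramification} of a step is the sum of (index $-\,1$) over its profile. In particular, a move has ramification $2$.

Going through the head, we record a \emph{fold} of index $2a$ at $b_j$ if the even part $2a$ has odd multiplicity in $\lambda_j$, and a fold of index $2$ at each simple step. By (E), each step has at most one fold. The number of folds is even, because $\sum_j e_j\equiv m\equiv\sum_j(d-l(\Lambda_j))$ modulo $2$. We pair the first fold with the second, the third with the fourth, and so on.

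\emph{Pieces.} We use disjoint pieces. Each starts with a matching whose only free vertex $z$ lies in $L$, and is unchanged during the head except as described.
\begin{enumerate}
 \item For each odd part $2a+1$ of $\lambda_j$, take a path $z=x_0,y_1,x_1,\dots,y_a,x_a$ with initial matching $\{x_iy_i\}$. At $b_j$, replace it by $\{x_{i-1}y_i\}$. The initial matching is restored by $a$ moves.
 \item Group the even parts of $\lambda_j$ not used for a fold into equal pairs. For each pair $(a,a)$, take $z$ and $a$ edges. At $b_j$, permute the ends in $L$ of these edges cyclically. The initial matching is restored by $a+1$ moves, the first of which goes to $z$.
 \item For each pair of folds with indices $2a$ and $2a'$, take the path from (a) with $a+a'-1$ vertices in $R$. At the first fold, exchange matched and unmatched edges along the last $2a$ vertices. This is a minimum and frees $y_{a'}$. At the second fold, do the same along the first $2a'$ vertices. This is a maximum. The result is $\{x_{i-1}y_i\}$, and $a+a'-1$ moves restore the initial matching.
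 \item Add between one and six pieces consisting of $z$ alone.
\end{enumerate}
After the head we perform all restoring moves. Each piece is then connected, and a piece with $d'$ vertices has total ramification $2d'-2$.

\emph{Core.} Let $t$ be the number of pieces. Add an edge $xy$, and let $y$ move through the vertices $z$ of all pieces and back to $x$. This takes $t+1$ moves. Then let $y$ move $g$ times from $x$ to $x$. We obtain a connected sequence on $d_0$ vertices with total ramification $2d_0-2+2g$. Here $d_0$ is bounded, and by (d) we may assume $d=d_0+6h$.

\emph{Tail.} Let $z_0$ be a free vertex of the core. For $i=1,\dots,2h$, add a new free vertex $z_i\in L$ and a new edge $x_iy_i$. Let $y_i$ move from $x_i$ to $z_{i-1}$, then to $z_i$, then back to $x_i$. We perform these moves in six rounds: the first, second and third moves for all odd $i$, followed by the same for all even $i$. The $h$ moves of one round involve disjoint sets of vertices and can be performed in any order.

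This gives $(h!)^6$ connected sequences on $d$ vertices with total ramification $2d-2+2g$ and $\delta\le1$ throughout. They share the same types $\TT$. These types are narrow, have profiles $\Lambda_j$, and prescribe the parities $e_j$ in \eqref{eq:adm}. So the given configuration is admissible.

The sequences also share the same graph $\Gamma=\bigcup_iM_i$, whose vertex degrees are bounded by a constant $D$. Building an automorphism along a spanning tree shows that the stabilizer of $\Gamma$ in $G$ has at most $dD^d$ elements. Translating the sequences by $G$ and applying Lemma~\ref{lem:pos}, we get
\[
 S(\TT,g)\ge\frac{(h!)^6}{dD^d}\ge(cd)^d
\]
for a suitable $c>0$ and all large $d$.
\end{proof}

\section{Non-real branch points}\label{sec:nonreal}

We turn to the setting of Theorem~\ref{thm:inv2}. We fix an order of the ovals of $Y$ and, on each oval, an orientation and a special point as origin.

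\subsection{The sign and its invariance}

Near a point of odd index $a$ over $\RR Y$, the set $\varphi^{-1}(\RR Y)$ consists of $a$ smooth branches, each mapped homeomorphically to $\RR Y$. Following these branches, we can continue a conjugate pair of non-real preimages across any real special point. As we go around an oval of $Y$, such pairs therefore appear and disappear only at simple branch points. They form open and closed strands.

\begin{definition}\label{def:sign2}
Number the real simple branch points oval by oval, starting from the origins. For each open strand of conjugate pairs, write down the number of the point where it appears and then that of the point where it disappears. Let $\Sigma'$ be the concatenation of these pairs and $o'$ the number of closed strands. We set $\varepsilon'(\varphi):=(-1)^{\dis(\Sigma')+o'}$.
\end{definition}

From now on, a matching is any set of disjoint edges on $\{1,\dots,d\}$, or equivalently an involution. For a set partition $\pi$, let $G'_\pi\subset\Sym(d)$ be the subgroup preserving each block. Let $V'_\pi=\bigoplus_M\det M$, summed over the matchings of allowed edges, with its natural action of $G'_\pi$. Let $c_e$ be induced by deleting the edge $e$, and let $c_e^*$ be its adjoint, which inserts $e$ if both ends are free. Set $Q=\sum_e(c_e+c_e^*)$, summed over allowed edges.

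\begin{lemma}[cf.\ \cite{DW}]\label{lem:lap2}
On $V'_\pi$ we have $Q^2=K_\pi:=\sum_{B\in\pi}K(B)$. When $K_\pi$ is applied to $\det M$, the transpositions which exchange ends of two different edges of $M$ cancel in pairs.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:lap}, only the terms $c_ec_f^*+c_f^*c_e$ with $e\cap f\ne\emptyset$ contribute. For $e=f=xy$ we get the identity if $e\in M$ or if both ends are free, and in these cases $(xy)$ acts as the identity too. For $e=xy\in M$ and $f=x'y$ with $x'$ free, we get the action of $(xx')$. This accounts for all transpositions except those joining two different edges $xy,x'y'\in M$. There, $(xx')$ turns $xy\wedge x'y'$ into $x'y\wedge xy'$, while $(yy')$ turns it into $xy'\wedge x'y$. These two terms cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv2}]
Let $Y^\circ$ be the quotient of $Y \setminus \RR Y$ by conjugation, punctured at the images of the non-real special and simple branch points. A real cover induces an unramified $d$-sheeted cover of $Y^\circ$. Along an oval $O$, we identify its sheets with the sheets of $\varphi$ to the left of $O$. Over each arc between consecutive special or simple points, $\sigma$ then defines an involution of the sheets. Conversely, these data determine a real cover: pull the cover of $Y^\circ$ back to $Y$, glue the two sides of each arc by the involution, and fill in the punctures (cf.\ \cite{AN}). Since $C$ has a real point, it is connected exactly if $C/\sigma$ is, that is, if the monodromy and the involutions together act transitively.

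As in Definition~\ref{def:pair}, the type over a real special point is read off from the adjacent matchings $M,M'$. Paths are real points and cycles are conjugate pairs. The local monodromy is the product of the two involutions and has odd order. Following the smooth branches of $\varphi^{-1}(\RR Y)$ turns a cycle of length $a$ by $(a+1)/2$ steps. So it is given by the unique square root $\rho_{M,M'}$ of the local monodromy in the cyclic group which the latter generates, and $\rho_{M,M'}$ maps $M$ to $M'$. For an odd type $T$, define $X_T$ on $\det M\subset V'_\pi$ as the sum of $\rho_{M,M'}$ over all allowed $M'$ such that $(M,M')$ has type $T$. It commutes with $G'_\pi$.

Number the sheets over a base point of $Y^\circ$, and join the base point to each oval $O$ just before its origin. A cover is then given by a homomorphism $h:\pi_1(Y^\circ)\to\Sym(d)$ with the prescribed cycle types at the punctures, and by a sequence of matchings $M_0,\dots,M_N$ for each $O$. Each sequence has the prescribed types and satisfies $h_OM_N=M_0$, where $h_O$ is the monodromy along $O$. Let $W_O$ be the ordered product of the operators $X_T$ and $Q$ of the points on $O$. Applying Lemma~\ref{lem:strands} to each oval and arguing as in Proposition~\ref{prop:trace}, we find that the signed count equals
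\begin{equation}\label{eq:trace2}
 \pm\frac1{d!}\sum_\pi\mu(\pi)\,Z'_\pi,\qquad
 Z'_\pi=\sum_{h:\,\pi_1(Y^\circ)\to G'_\pi}\ \prod_O\Tr_{V'_\pi}(h_OW_O).
\end{equation}
The global sign is the product of $(-1)^{(d-r(b))/2}$ over the origins $b$.

Suppose that an arc of $O$ between special points contains two simple branch points, and let $W_O'$ be the product without them. By Lemma~\ref{lem:lap2},
\[
 \Tr(h_OW_O)=\Tr(h_OK_\pi W'_O)=\sum_\tau\Tr(h_O\tau W'_O),
\]
where $\tau$ runs through the transpositions in $G'_\pi$. The pairs $(h,\tau)$ are exactly the homomorphisms for the surface with one more simple puncture in a collar of $O$. The new monodromy along $O$ is $h_O\tau$, and the other ovals are not affected. So $Z'_\pi$ does not change if we replace the two real points by a conjugate pair.

Repeating this, we reach a configuration with at most one simple branch point on each arc. By admissibility, the types determine which arcs carry a point. Any two such configurations are related by an equivariant isotopy fixing the special points, and the isotopy identifies the covers together with their signs.
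\end{proof}

\subsection{Non-vanishing}

We assume that $Y=\CP$, that all special points are real, and that all have $r=d-2\kappa$ real preimages. Then we may take all simple branch points non-real, and \eqref{eq:trace2} reads
\begin{equation}\label{eq:trace3}
 Z'_\pi=\Tr\bigl(K_\pi^{m/2}X_{T_k}\cdots X_{T_1}\bigr),
\end{equation}
where the trace is taken over matchings with $\kappa$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:growth2}(a)]
Let $\pi$ have one block. We use Littlewood's formula for the plethysm $e_\kappa\circ h_2$ \cite[I.8, Example 6]{Mac}. It says that the span of the lines $\det M$, for perfect matchings $M$ on $2\kappa$ vertices, is the multiplicity-free sum of all $S^\beta$ with $\beta\vdash2\kappa$ of Frobenius form $(a_1+1,a_2+1,\dots\,|\,a_1,a_2,\dots)$. By Pieri's rule, our space contains one copy of $S^\alpha$ for each such $\beta$ and each horizontal strip $\alpha/\beta$ of size $r$.

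We have $c(\beta)=\kappa$ and $\beta_1\le\kappa+1$. The boxes of the strip lie in $r$ different columns among the first $\beta_1+r$. Hence
\[
 c(\alpha)\le\kappa+r\beta_1+\binom r2\le\frac{d(r+1)}2 .
\]
For $r,\kappa\geq1$, equality holds for exactly one pair, namely $\beta=(\kappa+1,1^{\kappa-1})$ and $\alpha=(d-\kappa+1,1^{\kappa-1})$. Call this summand $U$. It is isomorphic to the $(\kappa-1)$-st exterior power of the standard representation.

The inequality also holds if $r=0$ or $\kappa=0$. So for $\pi$ with several blocks, each eigenvalue of $K_\pi$ is at most $\sum_B|B|(r_B+1)/2$ for some $r_B\ge0$ with sum $r$. This is strictly less than $d(r+1)/2$. All eigenvalues are non-negative, since $K_\pi=Q^2$. As $m/2-g$ is constant, it remains to show that the scalar $\xi$ by which $X_T$ acts on $U$ is non-zero.

For an edge $e=xy$, let $v_e\in\RR^d$ be the sum of the basis vectors of $x$ and $y$. Define
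\[
 \Phi(e_1\wedge\dots\wedge e_\kappa)=\iota_{\mathbf 1}(v_{e_1}\wedge\dots\wedge v_{e_\kappa}),
\]
where $\iota_{\mathbf 1}$ is contraction with the all-ones vector. This is a non-zero equivariant map to the $(\kappa-1)$-st exterior power of $\mathbf 1^\perp$. So $\Phi X_T=\xi\Phi$. For a unit vector $\omega\in\det M$ we get
\[
 \xi\,\|\Phi\omega\|^2=\sum_{M'}\langle\Phi\omega,\Phi\rho_{M,M'}\omega\rangle .
\]
The pairs of type $T$ form one $\Sym(d)$-orbit, so all summands are equal. Expanding the contractions shows that each is $\pm4$ times the sum of all cofactors of the matrix $A=(|e\cap e'|)_{e\in M,e'\in M'}$.

For suitable orderings, $A$ is block diagonal with one block for each non-trivial component of $M\sqcup M'$. A path with $2a+1$ vertices gives the identity plus a nilpotent shift of size $a$. The entries of its inverse add up to $\lceil a/2\rceil$. A cycle with $2a$ vertices gives the identity plus a cyclic shift of size $a$. This block is invertible because $a$ is odd, and the entries of its inverse add up to $a/2$. Thus $A$ is invertible and the entries of $A^{-1}$ have positive sum. The sum of cofactors is $\det A$ times this number, so $\xi\ne0$.
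\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth2}(b)]
Expand \eqref{eq:trace3} as a sum over tuples $(M_0,\dots,M_k,\tau_1,\dots,\tau_{m/2})$, in which the transpositions, applied in turn, carry $M_k$ back to $M_0$. Call a tuple \emph{reduced} if no $\tau_i$ joins two different edges of the matching it is applied to. By Lemma~\ref{lem:lap2}, we may restrict every $Z'_\pi$ to reduced tuples. Hence $\pm d!\,S'(0)$ is the signed number of connected reduced tuples.

We claim that they all have the same sign. Such a tuple describes a real rational function without extrema on the circle $\RR C$. Frame it such that it is increasing. The sheets over the upper half-plane split into a set $L$ of sheets in $C^+$ and a set $R$ of sheets in the other half. Every $\tau_i$ preserves $L$ and $R$. Every matching joins $L$ to $R$ and covers all of $R$. As the tuple is reduced, all $\tau_i$ lie in $\Sym(L)$.

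Label each edge by its end in $R$. The $\tau_i$ preserve these labels. Each $\rho_{M_{j-1},M_j}$ permutes them, and the conjugacy class of this permutation depends only on $T_j$, because all paths have their ends in $L$. The sign of the tuple is the product of the signs of these $k$ permutations. This proves the claim.

Now take one piece of kind (a) from the proof of Theorem~\ref{thm:growth} for each part of each $\lambda_j$. Replace each restoring move from $x$ to $x'$ by the transposition $(xx')$, which again has ramification $2$. Add one-vertex pieces until there are $d$ vertices. This defines odd types with the required profiles and a common number $\kappa$ of edges, independent of $d$.

There are $t=d-2\kappa$ pieces. Join their free vertices in a fixed path by $t-1$ transpositions, applied at the end in any order. This gives $(t-1)!$ connected reduced tuples of total ramification $2d-2$. Their edges and transpositions form the same graph, with vertex degrees bounded by a constant $D$. As before,
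\[
 |S'(0)|\ge\frac{(t-1)!}{dD^d}.
\]
On the other hand, $m/2\le d$ and a connected cover has at most $d$ automorphisms. So if no simple branch point is real, the number of all covers with these types is at most
\[
 d\cdot\frac{d^{2\kappa(k+1)}\,d^{2d}}{d!}.
\]
The logarithms of both bounds are $d\ln d+O(d)$.
\end{proof}

\end{document}
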